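\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}

\title{Failure of the de Gennes bound for the magnetic Neumann Laplacian with constant magnetic field on perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the lowest eigenvalue of the magnetic Neumann Laplacian with constant field strength $B$ on bounded planar domains. It has been an open question whether this eigenvalue is always at most $\Theta_0B$, where $\Theta_0\approx0.59$ is the de Gennes constant. First, we show that the answer is negative. In a strong field, every smooth domain can be perforated by finitely many small disks near its boundary so that the eigenvalue is at least $(1/(2\ln2)-o(1))B\approx0.72\,B$. Second, we prove that the eigenvalue is less than $0.97\,B$ on every bounded open set. The best universal constant therefore lies strictly between the de Gennes constant and the lowest Landau level.
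\end{abstract}

\section{Introduction}\label{sec:intro}

This article concerns the ground state energy of the magnetic Neumann Laplacian on a bounded, non-empty open set $\Omega\subset\R^2$. For a field strength $B>0$ we put
\[
A(x)=\frac B2(-x_2,x_1),\qquad \nabla_B=\nabla+iA,
\]
and
\[
\mu_1(\Omega,B)=\inf_{u\in H^1(\Omega)\setminus\{0\}}\frac{\int_\Omega|\nabla_Bu|^2\dd x}{\int_\Omega|u|^2\dd x}.
\]
By a smooth domain we mean a bounded, connected open set with $C^\infty$ boundary. On such a set, $\mu_1(\Omega,B)$ is the lowest eigenvalue of $(-i\nabla+A)^2$ with the boundary condition $n\cdot\nabla_Bu=0$. We use the same potential $A$ when $\Omega$ has holes, so the field is uniform in the whole plane and no additional Aharonov--Bohm flux is present. A dilation shows that
\begin{equation}\label{eq:scaling}
\mu_1(t\Omega,B)=t^{-2}\mu_1(\Omega,t^2B),\qquad t>0.
\end{equation}

Under Dirichlet conditions the spectrum lies above the lowest Landau level, that is,
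\begin{equation}\label{eq:LLL}
\int_\Omega|\nabla_Bu|^2\dd x\geq B\int_\Omega|u|^2\dd x,\qquad u\in H_0^1(\Omega),
\end{equation}
see \cite[Lemma 1.4.1]{FH10}. Neumann conditions allow edge states of lower energy. Saint-James and de Gennes \cite{SJdG} discovered them as the cause of surface superconductivity. On a half-plane the spectrum starts at $\Theta_0B$, where
\[
\Theta_0=\inf_{\xi\in\R}\ \inf_{f\neq0}\frac{\int_0^\infty\big(|f'|^2+(t-\xi)^2|f|^2\big)\dd t}{\int_0^\infty|f|^2\dd t}.
\]
One has $\Theta_0\approx0.5901$, see \cite{BN}. For our purposes the bound $\Theta_0\leq\sqrt{1-2/\pi}<0.61$ suffices. It follows from the trial functions $f(t)=e^{-at^2/2}$.

We are interested in the de Gennes bound
\begin{equation}\label{eq:dG}
\mu_1(\Omega,B)\leq\Theta_0B.
\end{equation}
Let us review what is known about it. For a fixed smooth domain,
\begin{equation}\label{eq:asymp}
\mu_1(\Omega,B)=\Theta_0B\,(1+o(1))\qquad\text{as }B\to+\infty,
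\end{equation}
see Lu and Pan \cite{LP} and Helffer and Morame \cite{HM}. The next term in the expansion is negative, so every smooth domain satisfies \eqref{eq:dG} in sufficiently strong fields. Colbois, L\'ena, Provenzano and Savo \cite{CLPS1} studied bounds which are valid for all field strengths. They proved $\mu_1(\Omega,B)<B$ for general smooth domains and obtained \eqref{eq:dG} for particular classes of domains. They left open whether \eqref{eq:dG} holds in general. Even for the disk, \eqref{eq:dG} was established for all $B$ only in 2026, by L\'ena and Sundqvist \cite{LS1,LS2}.

A related question of Fournais and Helffer \cite{FH19} asks whether the disk maximizes $\mu_1$ among simply connected domains of given area. This is known for weak fields \cite{CLPS2}. Annuli show that some topological assumption is needed for weak fields, but this is a regime in which $\mu_1/B$ is small.

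Consider now the best universal constant
\[
\Lambda=\sup\Big\{\frac{\mu_1(\Omega,B)}{B}\ :\ \Omega\subset\R^2\text{ a smooth domain},\ B>0\Big\}.
\]
The results above give $\Theta_0\leq\Lambda\leq1$, and the general validity of \eqref{eq:dG} would mean $\Lambda=\Theta_0$. As far as we know, neither endpoint has been excluded. We exclude both. Our first result (Theorem \ref{thm:lower}) produces smooth counterexamples to \eqref{eq:dG} inside any given smooth domain. Our second result (Theorem \ref{thm:upper}) improves the bound $\mu_1<B$ by a factor which does not depend on the domain. Together they show that
\begin{equation}\label{eq:window}
\Theta_0<0.7213<\frac1{2\ln2}\leq\Lambda\leq2-\frac{\sqrt{17}}4<0.9693.
\end{equation}
We do not determine the exact value of $\Lambda$. Our counterexamples have many holes, and they do not decide \eqref{eq:dG} or the question of Fournais and Helffer for simply connected domains.

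The packing step of the construction follows a scheme of Baur and Weidl \cite{BW}, who showed that strong fields violate P\'olya's inequality by the largest possible factor on every domain. They compute explicitly on one disk, add up over finitely many disjoint disks, and exhaust the domain by Vitali's covering theorem. The limiting constant is then dictated by the lowest Landau level. Their last step uses domain monotonicity, which fails for Neumann eigenvalues. We replace it by a comparison which preserves the boundary values on each disk. Our disks carry concentric holes, and packings of such disks are the coated disk assemblages of Hashin and Shtrikman \cite{HS}, see also \cite[Chapter 7]{Milton}. Fine perforations have been used before to make eigenvalues large, for instance in \cite{GHL}. Here we grade the size of the holes across a boundary layer, in such a way that the Dirichlet bound \eqref{eq:LLL} can be applied to the Neumann problem.

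The article is organized as follows. Section \ref{sec:results} treats a disk with one hole and contains the statements of our results. Section \ref{sec:lower} is devoted to the lower bound and Section \ref{sec:upper} to the upper bound.

\section{Preliminaries and statement of results}\label{sec:results}

The size of the holes in our construction is governed by an explicit computation without magnetic field, which we present first. We write $\|\cdot\|_G$ for the norm of $L^2(G)$.

\subsection{Explicit solution on a disk with a concentric hole}\label{subsec:explicit}

For $s\in[0,1]$ let
\[
\theta(s)=\frac{2s}{1+s},\qquad\text{so that}\qquad s\leq\theta(s)\leq2s.
\]
Let $D$ be an open disk of radius $r$ and let $0<s<1$. The \emph{hole with parameter $s$} in $D$ is the closed concentric disk $K$ of radius $\rho r$, where $\rho^2=(1-s)/(1+s)$. The annulus $G=D\setminus K$ then has area $|G|=\theta(s)|D|$. The next lemma says that $G$ conducts at least as well as a full disk of conductivity $s$.

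\begin{lemma}\label{lem:annulus}
Let $v\in H^1(G)$. Let $\tilde v\in H^1(D)$ be the harmonic function with the same trace as $v$ on $\partial D$, and let $c$ be the mean value of this trace. Then
\begin{equation}\label{eq:cond}
s\,\|\nabla\tilde v\|_D^2\leq\|\nabla v\|_G^2
\end{equation}
and
\begin{equation}\label{eq:poinc}
\|v-c\|_G\leq r\|\nabla v\|_G,\qquad\|\tilde v-c\|_D\leq r\|\nabla\tilde v\|_D.
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $D$ to be the unit disk. In polar coordinates $(t,\varphi)$ write $v=\sum_{l\in\mathbb Z}v_l(t)e^{il\varphi}$. Then $\tilde v=\sum_lv_l(1)t^{|l|}e^{il\varphi}$, $c=v_0(1)$, and
\[
\|\nabla v\|_G^2=2\pi\sum_l\int_\rho^1\Big(|v_l'|^2+\frac{l^2}{t^2}|v_l|^2\Big)t\dd t,\qquad
\|\nabla\tilde v\|_D^2=2\pi\sum_l|l|\,|v_l(1)|^2.
\]
For $l\neq0$ the positive function $Z(t)=t^{|l|}+\rho^{2|l|}t^{-|l|}$ solves $(tZ')'=l^2Z/t$ and satisfies $Z'(\rho)=0$. An integration by parts gives
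\[
\int_\rho^1\Big(|v_l'|^2+\frac{l^2}{t^2}|v_l|^2\Big)t\dd t
=\int_\rho^1\Big|v_l'-\frac{Z'}Zv_l\Big|^2t\dd t+|l|\,\frac{1-\rho^{2|l|}}{1+\rho^{2|l|}}\,|v_l(1)|^2.
\]
The last fraction is at least $(1-\rho^2)/(1+\rho^2)=s$, which proves \eqref{eq:cond}.

For the modes $l\neq0$, both inequalities in \eqref{eq:poinc} follow from $l^2/t^2\geq1$. The function $\tilde v-c$ has no mode $l=0$. For the mode $l=0$ of $v-c$ we use
\[
|v_0(t)-c|^2\leq\ln(1/t)\int_\rho^1|v_0'(\tau)|^2\tau\dd\tau
\]
and $\int_0^1t\ln(1/t)\dd t=1/4$.
\end{proof}

\subsection{Perforated domains in the strong field limit}

We call $\Omega'$ a \emph{perforation} of a smooth domain $\Omega$ if it arises from $\Omega$ by removing finitely many pairwise disjoint closed disks contained in $\Omega$. A perforation is again a smooth domain. Our first result is the following.

\begin{theorem}\label{thm:lower}
Let $\Omega\subset\R^2$ be a smooth domain and let $\eta>0$. There are constants $B_\eta,C_\eta>0$ with the following property. For every $B\geq B_\eta$ there is a perforation $\Omega_B$ of $\Omega$, all of whose holes lie within distance $C_\eta/\sqrt B$ of $\partial\Omega$, such that
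\[
\mu_1(\Omega_B,B)\geq\Big(\frac1{2\ln2}-\eta\Big)B.
\]
In particular, the de Gennes bound \eqref{eq:dG} does not hold for all smooth planar domains.
\end{theorem}

The area which is removed is only $O(B^{-1/2})$. There is no conflict with \eqref{eq:asymp}, since the holes depend on $B$.

By \eqref{eq:asymp}, a fixed smooth domain and a disk have the same ground state energy to leading order. The next corollary shows that the disk is nevertheless far from being a maximizer in strong fields once holes are admitted.

\begin{corollary}\label{cor:disk}
Let $D_R$ be a disk of radius $R$ and let $\eta>0$. For every sufficiently large $B$ there is a smooth domain $\Omega'$ with $|\Omega'|=|D_R|$ and
\[
\frac{\mu_1(\Omega',B)}{\mu_1(D_R,B)}\geq\frac1{2\Theta_0\ln2}-\eta.
\]
\end{corollary}

Here $1/(2\Theta_0\ln2)\approx1.22$. The theorem and the corollary are proved in Section \ref{sec:lower}.

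\subsection{A bound for arbitrary domains}

In view of Theorem \ref{thm:lower}, one might expect that a more elaborate perforation could push all edge states up to the lowest Landau level. Our second result rules this out.

\begin{theorem}\label{thm:upper}
For every bounded, non-empty open set $\Omega\subset\R^2$ and every $B>0$,
\[
\mu_1(\Omega,B)\leq\Big(2-\frac{\sqrt{17}}4\Big)B.
\]
\end{theorem}

No assumption on the boundary or on the topology is made. The two theorems together give \eqref{eq:window}. We prove Theorem \ref{thm:upper} in Section \ref{sec:upper}, where we also explain why it has no analogue in three dimensions.

\section{Proof of Theorem \ref{thm:lower} and Corollary \ref{cor:disk}}\label{sec:lower}

Throughout this section $\Omega$ is a smooth domain. For a function $\sigma\in C(\overline\Omega)$ with $0<\sigma\leq1$ we define
\[
\nu(\sigma,B)=\inf_{u\in H^1(\Omega)\setminus\{0\}}\frac{\int_\Omega\sigma|\nabla_Bu|^2\dd x}{\int_\Omega\theta(\sigma)|u|^2\dd x}.
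\]
The proof has three steps. We first add the magnetic field to Lemma \ref{lem:annulus}. We then sum over a packing of disks and find that $\nu(\sigma,B)$ is an asymptotic lower bound for suitable perforations. In the last step we choose $\sigma$.

\subsection{A single disk}

\begin{lemma}\label{lem:disk}
Let $D$, $r$, $s$ and $G$ be as in Section \ref{subsec:explicit}, and assume that $\delta:=r\sqrt B\leq1$. For every $u\in H^1(G)$ there is a function $\tilde u\in H^1(D)$ with the same trace on $\partial D$ such that
\begin{align}
s\,\|\nabla_B\tilde u\|_D^2&\leq\|\nabla_Bu\|_G^2+24\,\delta N^2,\label{eq:disk1}\\
B\,\Big|\,\|u\|_G^2-\theta(s)\|\tilde u\|_D^2\Big|&\leq24\,\delta N^2,\label{eq:disk2}
\end{align}
where $N^2=\|\nabla_Bu\|_G^2+B\|u\|_G^2$.
\end{lemma}

\begin{proof}
Let $y$ be the center of $D$ and put $v=e^{iA(y)\cdot x}u$. Take $\tilde v$ and $c$ from Lemma \ref{lem:annulus} and set $\tilde u=e^{-iA(y)\cdot x}\tilde v$. We abbreviate $\theta=\theta(s)$. We have $|\nabla_Bu|=|\nabla v+i(A-A(y))v|$, the same identity holds for $\tilde u$ and $\tilde v$, and $|A-A(y)|\leq\delta\sqrt B/2$ on $D$. In particular,
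\begin{equation}\label{eq:gradv}
\|\nabla v\|_G\leq\|\nabla_Bu\|_G+\frac\delta2N\leq\frac32N.
\end{equation}

Recall that $|G|=\theta|D|$ and $\theta\leq2s$. By \eqref{eq:poinc} and \eqref{eq:cond}, the numbers $\|u\|_G$ and $\sqrt\theta\,\|\tilde u\|_D$ differ from $|c|\,|G|^{1/2}$ by at most $r\|\nabla v\|_G$ and $\sqrt2\,r\|\nabla v\|_G$, respectively. Hence
\[
\sqrt B\,\Big|\,\|u\|_G-\sqrt\theta\,\|\tilde u\|_D\Big|\leq\tfrac32(1+\sqrt2)\,\delta N\leq4\delta N.
\]
It follows that $\sqrt{B\theta}\,\|\tilde u\|_D\leq5N$, and \eqref{eq:disk2} is obtained by factoring the difference of squares. Using \eqref{eq:cond}, \eqref{eq:gradv} and $s\leq\theta$, we also get
\[
\sqrt s\,\|\nabla_B\tilde u\|_D\leq\|\nabla v\|_G+\frac\delta2\sqrt{Bs}\,\|\tilde u\|_D\leq\|\nabla_Bu\|_G+3\delta N.
\]
Squaring gives \eqref{eq:disk1}.
\end{proof}

\subsection{Packings by finitely many disjoint disks}

\begin{proposition}\label{prop:packing}
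Let $\sigma\in C(\overline\Omega)$ with $0<\sigma\leq1$, and let $U=\{x\in\Omega:\sigma(x)<1\}$. There are perforations $\Omega_n$ of $\Omega$, with all holes contained in $U$, such that $|\Omega_n|\to\int_\Omega\theta(\sigma)\dd x$ and
\[
\liminf_{n\to\infty}\mu_1(\Omega_n,B_n)\geq\nu(\sigma,B)\qquad\text{whenever }B_n\to B>0.
\]
\end{proposition}

\begin{proof}
Fix $n\in\mathbb N$. Vitali's covering theorem provides finitely many open disks $D_j$ of radius at most $1/n$, whose closures are pairwise disjoint and contained in $U$, such that $|U\setminus\bigcup_jD_j|\leq1/n$. Let $s_j\in(0,1)$ be the value of $\sigma$ at the center of $D_j$. We obtain $\Omega_n$ by removing from each $D_j$ the hole with parameter $s_j$.

Let $\sigma_n=s_j$ on $D_j$ and $\sigma_n=1$ on the rest of $\Omega$. Then $\min\sigma\leq\sigma_n\leq1$. Since $\sigma$ is uniformly continuous and equals one on $\Omega\setminus U$, we have $\sigma_n\to\sigma$ in measure. This implies
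\[
|\Omega_n|=\int_\Omega\theta(\sigma_n)\dd x\to\int_\Omega\theta(\sigma)\dd x.
\]

Now let $B_n\to B$. We may assume that the lower limit in the statement is a finite number $\mu$. After passing to a subsequence, $\mu_1(\Omega_n,B_n)\to\mu$ and $\sigma_n\to\sigma$ almost everywhere. Let $u_n$ be a normalized ground state on $\Omega_n$. For large $n$, Lemma \ref{lem:disk} applies in every $D_j$ with $\delta\leq\sqrt{B_n}/n$. Define $\tilde u_n$ to be the function from that lemma in each $D_j$, and to be $u_n$ elsewhere. The traces on the circles $\partial D_j$ match, so $\tilde u_n\in H^1(\Omega)$.

We sum \eqref{eq:disk1} and \eqref{eq:disk2} over $j$. The quantities $N^2$ add up to at most $\mu_1(\Omega_n,B_n)+B_n$, which is bounded. Outside the disks we have $\sigma_n=\theta(\sigma_n)=1$. Therefore
\begin{equation}\label{eq:sum}
\int_\Omega\sigma_n|\nabla_{B_n}\tilde u_n|^2\dd x\leq\mu+o(1),\qquad
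\int_\Omega\theta(\sigma_n)|\tilde u_n|^2\dd x=1+o(1).
\end{equation}
Both weights are at least $\min\sigma>0$, so $(\tilde u_n)$ is bounded in $H^1(\Omega)$. A further subsequence converges to some $u$, weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$.

The second relation in \eqref{eq:sum} gives $\int_\Omega\theta(\sigma)|u|^2\dd x=1$. The functions $\sqrt{\sigma_n}$ are uniformly bounded and converge almost everywhere. Thus $\sqrt{\sigma_n}\,\nabla_{B_n}\tilde u_n$ converges weakly in $L^2(\Omega)$ to $\sqrt\sigma\,\nabla_Bu$, and the first relation gives $\int_\Omega\sigma|\nabla_Bu|^2\dd x\leq\mu$. Hence $\nu(\sigma,B)\leq\mu$.
\end{proof}

\subsection{Choice of the size of the holes}

We will take $\sigma$ close to $w^2$, where $w$ vanishes on $\partial\Omega$. Then $wu$ satisfies Dirichlet conditions for every $u\in H^1(\Omega)$, and \eqref{eq:LLL} becomes available. We write $d(x)=\dist(x,\partial\Omega)$.

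\begin{proposition}\label{prop:profile}
Let $0<m<1/(2\ln2)$. There are constants $B_0,C>0$, depending only on $m$ and $\Omega$, with the following property. For every $B\geq B_0$ there is a Lipschitz function $\sigma$ on $\overline\Omega$ such that $0<\sigma\leq1$, $\sigma=1$ on $\{d\geq C/\sqrt B\}$, and
\[
\nu(\sigma,B')\geq mB-C\sqrt B\qquad\text{for all }B'\geq B.
\]
\end{proposition}

\begin{proof}
We begin with a one-dimensional profile. Let $\varepsilon=1-2m\ln2\in(0,1)$ and
\[
F(y)=\varepsilon+2m\ln(1+y)-y,\qquad0\leq y\leq1.
\]
The function $F$ is concave with $F(0)=\varepsilon$ and $F(1)=0$. Together with $\ln(1+y)\leq\ln2$ this shows that
\[
\varepsilon(1-y)\leq F(y)\leq1-y.
\]
Consequently $T=\int_0^1F(\tau^2)^{-1/2}\dd\tau$ is finite. Let $W:[0,T]\to[0,1]$ be the inverse of the map $z\mapsto\int_0^zF(\tau^2)^{-1/2}\dd\tau$, and put $W=1$ on $[T,\infty)$.

We have $W(0)=0$, $(W')^2=F(W^2)$ and $W'(T)=0$. On $(0,T)$, differentiation gives
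\[
W''=WF'(W^2)=\frac{2mW}{1+W^2}-W.
\]
Thus $W\in C^{1,1}([0,\infty))$, and almost everywhere
\begin{equation}\label{eq:W}
\varepsilon(1-W^2)\leq(W')^2\leq1,\qquad WW''+W^2\geq m\,\theta(W^2).
\end{equation}
The last relation is an equality on $(0,T)$. On $(T,\infty)$ it reads $1\geq m$.

Next, we transplant $W$ to $\Omega$. Choose $d_0>0$ such that $d$ is smooth on $\{x\in\overline\Omega:d(x)\leq d_0\}$, and let $M$ be the maximum of $|\Delta d|$ on this set. Let $B_0$ be given by $\sqrt{B_0}=\max\{2,\,2T/d_0,\,4M/\varepsilon\}$. For $B\geq B_0$ put
\[
w=W(\sqrt B\,d),\qquad\sigma=\max\{w^2,B^{-1/2}\}.
\]
Then $w\in C^{1,1}(\overline\Omega)$, $w=0$ on $\partial\Omega$, and $w=\sigma=1$ on $\{d\geq T/\sqrt B\}$. In the boundary layer we have $|\nabla d|=1$ and $\Delta w=BW''+\sqrt B\,W'\Delta d$. Hence \eqref{eq:W} yields
\begin{equation}\label{eq:w}
|\nabla w|^2\geq\varepsilon B(1-w^2),\qquad Bw^2+w\Delta w\geq mB\,\theta(w^2)-M\sqrt B
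\end{equation}
almost everywhere in $\Omega$.

Let $B'\geq B$ and $u\in H^1(\Omega)$, and write $E=\int_\Omega w^2|\nabla_{B'}u|^2\dd x$. We have $\nabla|u|^2=2\re(\overline u\,\nabla_{B'}u)$, and the vector field $w|u|^2\nabla w$ vanishes on $\partial\Omega$. The divergence theorem therefore gives
\begin{equation}\label{eq:parts}
\int_\Omega\big(|\nabla w|^2+w\Delta w\big)|u|^2\dd x=-2\re\int_\Omega w\,\overline u\,\nabla w\cdot\nabla_{B'}u\dd x.
\end{equation}
We draw two conclusions from this identity.

First, expanding the square and using \eqref{eq:parts} shows that
\[
\int_\Omega|\nabla_{B'}(wu)|^2\dd x=E-\int_\Omega w\Delta w\,|u|^2\dd x.
\]
Since $wu\in H_0^1(\Omega)$, the left side is at least $B\int_\Omega w^2|u|^2\dd x$ by \eqref{eq:LLL} and $B'\geq B$. With \eqref{eq:w} we arrive at
\begin{equation}\label{eq:main}
E\geq mB\int_\Omega\theta(w^2)|u|^2\dd x-M\sqrt B\int_\Omega|u|^2\dd x.
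\end{equation}

Second, the right side of \eqref{eq:parts} is at most $\frac12\int_\Omega|\nabla w|^2|u|^2\dd x+2E$. By \eqref{eq:w} we have $-w\Delta w\leq Bw^2+M\sqrt B$, and so
\[
\frac{\varepsilon B}2\int_\Omega(1-w^2)|u|^2\dd x\leq2E+B\int_\Omega w^2|u|^2\dd x+M\sqrt B\int_\Omega|u|^2\dd x.
\]
Since $M\sqrt B\leq\varepsilon B/4$ and $\varepsilon<1$, this implies the Hardy-type inequality
\begin{equation}\label{eq:hardy}
\int_\Omega|u|^2\dd x\leq\frac8\varepsilon\Big(\frac EB+\int_\Omega w^2|u|^2\dd x\Big).
\end{equation}

Finally, normalize $u$ by $\int_\Omega\theta(\sigma)|u|^2\dd x=1$. As $\sigma\geq w^2$, it is enough to prove $E\geq mB-C\sqrt B$. This is clear if $E>B$, so let $E\leq B$. Then \eqref{eq:hardy} and $w^2\leq\theta(\sigma)$ give $\int_\Omega|u|^2\dd x\leq16/\varepsilon$. Moreover, $\theta(w^2)\geq\theta(\sigma)-2B^{-1/2}$. Inserting both estimates into \eqref{eq:main}, we obtain
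\[
E\geq mB-\frac{16(M+2)}\varepsilon\sqrt B.
\]
The proposition follows with $C=\max\{T,\,16(M+2)/\varepsilon\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

Choose $m>0$ with $1/(2\ln2)-\eta<m<1/(2\ln2)$, and let $B_0$ and $C$ be the constants from Proposition \ref{prop:profile}. Take $B_\eta\geq B_0$ so large that
\[
mB-C\sqrt B>\Big(\frac1{2\ln2}-\eta\Big)B\qquad\text{for all }B\geq B_\eta.
\]
Given such a $B$, apply Proposition \ref{prop:packing} with $B_n=B$ to the function $\sigma$ from Proposition \ref{prop:profile}. For sufficiently large $n$, the domain $\Omega_B=\Omega_n$ satisfies the asserted inequality. Its holes lie in $\{\sigma<1\}\subset\{d<C/\sqrt B\}$. The last statement of the theorem follows from $\Theta_0<0.61<1/(2\ln2)$. \qed

\subsection{Proof of Corollary \ref{cor:disk}}

Let $\Omega=D_R$ and $0<m<1/(2\ln2)$. For $B\geq B_0$, take $\sigma$ from Proposition \ref{prop:profile} and $\Omega_n$ from Proposition \ref{prop:packing}. Put $t_n=(|D_R|/|\Omega_n|)^{1/2}$, so that $t_n\Omega_n$ has the same area as $D_R$. As $n\to\infty$, the numbers $t_n$ converge to a limit $t\geq1$. Since $\sigma=1$ outside a layer of width $C/\sqrt B$, we have $t=1+O(B^{-1/2})$.

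By \eqref{eq:scaling} and the two propositions, applied with $B_n=t_n^2B$ and $B'=t^2B$,
\[
\liminf_{n\to\infty}\mu_1(t_n\Omega_n,B)\geq t^{-2}\nu(\sigma,t^2B)\geq t^{-2}\big(mB-C\sqrt B\big).
\]
The right side equals $mB(1+o(1))$ as $B\to+\infty$, whereas $\mu_1(D_R,B)=\Theta_0B(1+o(1))$ by \eqref{eq:asymp}. It remains to take $m$ close to $1/(2\ln2)$ and $\Omega'=t_n\Omega_n$ with $n$ large. \qed

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

By \eqref{eq:scaling} we may assume that $B=1$. We write $\mu=\mu_1(\Omega,1)$. Averaging over the states of a Landau level is a standard device, see \cite{ELV,CLPS1}, but the lowest level alone only leads to $\mu\leq1$. We add a component in the second level which is adapted to $\Omega$, in the spirit of the variational method of \cite{HS}.

\subsection{Averaging over the two lowest Landau levels}

\begin{lemma}\label{lem:average}
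For all $h\in H^1(\Omega;\R)$ and $X\in H^1(\Omega;\R^2)$,
\begin{equation}\label{eq:average}
\int_\Omega\Big(|\nabla h|^2+(1-\mu)h^2+|\nabla X|^2+(3-\mu)|X|^2+\sqrt2\,\big(X\cdot\nabla h-h\Div X\big)\Big)\dd x\geq0.
\end{equation}
\end{lemma}

\begin{proof}
The potentials $A$ and $(0,x_1)$ differ by the gradient of $x_1x_2/2$. Hence
\begin{equation}\label{eq:landaugauge}
\mu\int_\Omega|u|^2\dd x\leq\int_\Omega\big(|\partial_1u|^2+|(\partial_2+ix_1)u|^2\big)\dd x,\qquad u\in H^1(\Omega).
\end{equation}
Let $\phi_0,\phi_1,\phi_2$ be the first three Hermite functions. They are orthonormal in $L^2(\R)$ and satisfy
\[
t\phi_0=-\phi_0'=\frac{\phi_1}{\sqrt2},\qquad t\phi_1=\frac{\phi_0}{\sqrt2}+\phi_2,\qquad\phi_1'=\frac{\phi_0}{\sqrt2}-\phi_2.
\]
Put $g=X_1-iX_2$ and, for $\xi\in\R$,
\[
u_\xi(x)=e^{i\xi x_2}\big(h(x)\phi_0(x_1+\xi)+g(x)\phi_1(x_1+\xi)\big).
\]
With all Hermite functions evaluated at $x_1+\xi$, we find
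\begin{align*}
e^{-i\xi x_2}\partial_1u_\xi&=\Big(\partial_1h+\frac g{\sqrt2}\Big)\phi_0+\Big(\partial_1g-\frac h{\sqrt2}\Big)\phi_1-g\phi_2,\\
e^{-i\xi x_2}(\partial_2+ix_1)u_\xi&=\Big(\partial_2h+\frac{ig}{\sqrt2}\Big)\phi_0+\Big(\partial_2g+\frac{ih}{\sqrt2}\Big)\phi_1+ig\phi_2.
\end{align*}
By orthonormality, $\int_\R|u_\xi|^2\dd\xi=h^2+|X|^2$ and
\[
\int_\R\big(|\partial_1u_\xi|^2+|(\partial_2+ix_1)u_\xi|^2\big)\dd\xi
=|\nabla h|^2+h^2+|\nabla X|^2+3|X|^2+\sqrt2\,\big(X\cdot\nabla h-h\Div X\big).
\]
We now insert $u_\xi$ into \eqref{eq:landaugauge} and integrate over $\xi$.
\end{proof}

\subsection{Choice of the trial functions}

Taking $h=1$ and $X=0$ in \eqref{eq:average} gives $\mu\leq1$. We may therefore define
\[
\alpha=\sqrt{3-\mu}\geq\sqrt2,\qquad k=\frac1{4\alpha}<\alpha.
\]
Let $h(x)=e^{kx_1}$ and $f=h\mathbf 1_\Omega$. Since $\Omega$ is bounded and non-empty, $f$ is a non-zero element of $L^2(\R^2)$. From now on, norms and inner products are those of $L^2(\R^2)$.

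For $X\in H^1(\R^2;\R^2)$, we extend the integral of the non-negative function $|\nabla X|^2+\alpha^2|X|^2$ in \eqref{eq:average} to the whole plane. This gives
\begin{equation}\label{eq:plane}
0\leq(1-\mu+k^2)\|f\|^2+\|\nabla X\|^2+\alpha^2\|X\|^2+\sqrt2\,\langle f,kX_1-\Div X\rangle.
\end{equation}
Let $\mathcal G=(\alpha^2-\Delta)^{-1}$ and $e_1=(1,0)$. We choose
\[
X=-\frac1{\sqrt2}(\nabla+ke_1)\,\mathcal Gf,
\]
which belongs to $H^1(\R^2;\R^2)$. With the unitary Fourier transform, set
\[
I=\int_{\R^2}\frac{|p|^2+k^2}{|p|^2+\alpha^2}\,|\hat f(p)|^2\dd p=\|f\|^2-(\alpha^2-k^2)\langle f,\mathcal Gf\rangle.
\]
Plancherel's theorem shows that $\|\nabla X\|^2+\alpha^2\|X\|^2=I/2$ and that the last term in \eqref{eq:plane} equals $-I$. Thus
\begin{equation}\label{eq:I}
\frac I2\leq(1-\mu+k^2)\|f\|^2.
\end{equation}

It remains to bound $I$ from below. Here we use that $f$ is an exponential times an indicator function. The operator $\mathcal G$ is the convolution with a positive, even function $\Gamma$, and
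\[
\int_\R\Gamma(z_1,z_2)\dd z_2=\frac{e^{-\alpha|z_1|}}{2\alpha}.
\]
For all $x,y\in\R^2$ we have $f(x)f(y)\leq f(x)^2e^{-k(x_1-y_1)}$. By symmetry,
\[
\langle f,\mathcal Gf\rangle=2\iint_{y_1<x_1}\Gamma(x-y)f(x)f(y)\dd x\dd y
\leq2\|f\|^2\int_0^\infty\frac{e^{-(\alpha+k)z_1}}{2\alpha}\dd z_1=\frac{\|f\|^2}{\alpha(\alpha+k)}.
\]
Therefore $I\geq(k/\alpha)\|f\|^2$, and \eqref{eq:I} yields
\[
1-\mu\geq\frac k{2\alpha}-k^2=\frac1{16(3-\mu)}.
\]
This is the same as $(2-\mu)^2\geq17/16$. Since $\mu\leq1$, we conclude that $\mu\leq2-\sqrt{17}/4$. \qed

\begin{remark}
Theorem \ref{thm:upper} is specific to the plane. For the field $(0,0,B)$, the supremum of $\mu_1/B$ over bounded Lipschitz domains in $\R^3$ equals one.

The upper bound follows from the proof of Lemma \ref{lem:average} with $h=1$ and $X=0$. For the lower bound, let $\Omega$ be a disk and let $\sigma>0$ be Lipschitz on $\overline\Omega$. Consider the thin domains
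\[
\{(x,x_3):x\in\Omega,\ 0<x_3<\tau\sigma(x)\},\qquad\tau\to0.
\]
After rescaling $x_3$, the normalized ground states are bounded in $H^1$, and their weak limits do not depend on $x_3$. The lower limit of the lowest eigenvalues is therefore at least
\[
\inf_{u\neq0}\frac{\int_\Omega\sigma|\nabla_Bu|^2\dd x}{\int_\Omega\sigma|u|^2\dd x}.
\]
This is $\nu(\sigma,B)$ with $\theta(s)$ replaced by $s$. After this replacement, the proof of Proposition \ref{prop:profile} applies to every $m\in(0,1)$, with $\varepsilon=1-m$ and $F(y)=\varepsilon(1-y)$. Letting $B\to+\infty$ and then $m\to1$ proves the claim.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BW} M. Baur and T. Weidl, Eigenvalues of the magnetic Dirichlet Laplacian with constant magnetic field on disks in the strong field limit, arXiv:2402.01474 (2024).

\bibitem{BN} V. Bonnaillie-No\"el, Harmonic oscillators with Neumann condition on the half-line, Commun. Pure Appl. Anal. 11 (2012), 2221--2237.

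\bibitem{CLPS1} B. Colbois, C. L\'ena, L. Provenzano and A. Savo, Geometric bounds for the magnetic Neumann eigenvalues in the plane, J. Math. Pures Appl. 179 (2023), 454--497.

\bibitem{CLPS2} B. Colbois, C. L\'ena, L. Provenzano and A. Savo, A reverse Faber--Krahn inequality for the magnetic Laplacian, J. Math. Pures Appl. 192 (2024), 103632.

\bibitem{ELV} L. Erd\H{o}s, M. Loss and V. Vougalter, Diamagnetic behavior of sums of Dirichlet eigenvalues, Ann. Inst. Fourier 50 (2000), 891--907.

\bibitem{FH10} S. Fournais and B. Helffer, \emph{Spectral Methods in Surface Superconductivity}, Birkh\"auser, Boston, 2010.

\bibitem{FH19} S. Fournais and B. Helffer, Inequalities for the lowest magnetic Neumann eigenvalue, Lett. Math. Phys. 109 (2019), 1683--1700.

\bibitem{GHL} A. Girouard, A. Henrot and J. Lagac\'e, From Steklov to Neumann via homogenisation, Arch. Ration. Mech. Anal. 239 (2021), 981--1023.

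\bibitem{HS} Z. Hashin and S. Shtrikman, A variational approach to the theory of the effective magnetic permeability of multiphase materials, J. Appl. Phys. 33 (1962), 3125--3131.

\bibitem{HM} B. Helffer and A. Morame, Magnetic bottles in connection with superconductivity, J. Funct. Anal. 185 (2001), 604--680.

\bibitem{LS1} C. L\'ena and M. Sundqvist, A magnetic eigenvalue bound in the disk, arXiv:2605.24188 (2026).

\bibitem{LS2} C. L\'ena and M. Sundqvist, Monotonicity and the de Gennes bound for the magnetic Neumann Laplacian in the disk, arXiv:2609.08774 (2026).

\bibitem{LP} K. Lu and X.-B. Pan, Eigenvalue problems of Ginzburg--Landau operator in bounded domains, J. Math. Phys. 40 (1999), 2647--2670.

\bibitem{Milton} G. W. Milton, \emph{The Theory of Composites}, Cambridge University Press, Cambridge, 2002.

\bibitem{SJdG} D. Saint-James and P. G. de Gennes, Onset of superconductivity in decreasing fields, Phys. Lett. 7 (1963), 306--308.

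\end{thebibliography}

\end{document}
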